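\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\,\mathrm{Tr}\,}
\newcommand{\eV}{\,\mathrm{eV}}
\begin{document}

\begin{center}
{\Large\bf A 4-neutrino model with a Higgs triplet\\[1mm]
and a calculable third mass-squared difference}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We start from the Higgs triplet model with one light neutrino singlet of
Grimus, Pfeiffer and Schwetz, whose original form is excluded by experiment.
Two sharp inequalities show how strongly its mass matrix constrains the
active--sterile mixing. With the same fields and a different horizontal
symmetry we obtain a renormalizable model which reproduces the measured
mass-squared differences and mixing angles with neutrino Yukawa couplings of
order one. At tree level it has one Dirac and two Majorana neutrinos. We derive
the radiative splitting $\delta m^2$ of the Dirac neutrino in closed form, to
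logarithmic accuracy. It exceeds previous estimates for such spectra by up to
four orders of magnitude. For normal ordering with a Dirac $\nu_3$ we find
$\delta m^2\sim10^{-13}\eV^2$ and a lower bound independent of the absolute
mass scale and the Majorana phase. Inverted ordering with a Dirac $\nu_1$ is
excluded by solar neutrino data unless the new scalars are lighter than a few
hundred TeV.
\end{abstract}

\section{Introduction}
\label{intro}
Solar, atmospheric, reactor and long-baseline accelerator data are today well
described by two mass-squared differences and a unitary $3\times3$ matrix $U$
\cite{nufit}, defined by
\begin{equation}\label{mixing}
\nu_{\alpha L}=\sum_{j=1}^3U_{\alpha j}\nu_{jL}\,,\qquad\alpha=e,\mu,\tau\,.
\end{equation}
We take the masses $m_j$ non-negative and include the Majorana phases in $U$.
It is not known whether there is a fourth light neutrino, and with it a third
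mass-squared difference. The LSND result \cite{LSND} once pointed to a value
near $1\eV^2$. However, spectra with two pairs of masses separated by such a gap
are ruled out \cite{MSTV}, and MicroBooNE has excluded the explanation by one
mostly sterile state at 95\% CL \cite{microboone}.

Grimus, Pfeiffer and Schwetz (GPS) \cite{GPS} constructed a 4-neutrino model in
which the third difference is tied to the other two. The triplet $\Delta$ of
the Gelmini--Roncadelli model \cite{GR}, with lepton number broken explicitly,
gives Majorana masses to the active neutrinos. A singlet $\nu_{sR}$ without
Majorana mass couples to them through a separate doublet. With two mass scales
for three differences, GPS found the order of magnitude relation
\begin{equation}\label{GPSrel}
\Delta m^2_{43}\sim\sqrt{\Delta m^2_{21}\,\Delta m^2_{41}}\,.
\end{equation}
Their spectrum is of the excluded type. The model also needs Yukawa couplings
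of order $10^{-11}$, an assumption on the charged lepton mass matrix, and four
thermalized neutrinos at nucleosynthesis.

A singlet with a sizeable Dirac mass can nevertheless escape the oscillation
bounds. Allahverdi, Dutta and Mohapatra \cite{ADM} observed that this happens
if one mass eigenstate is a Dirac particle and the other two are Majorana
particles. Such ``bimodal'' spectra were studied further by Barry, Mohapatra
and Rodejohann \cite{BMR} (see also Ref.~\cite{MP}), and these papers are the
closest to ours. The model of Ref.~\cite{ADM} uses $S_3$ and several cyclic
symmetries, non-renormalizable operators and an effective Dirac coupling of
order $10^{-12}$. It gives tri-bimaximal mixing at leading order.

It has long been known that loops split a Dirac neutrino whose lepton number is
not respected by the weak interactions \cite{WP,JR}. For bimodal spectra the
mass splitting was estimated as $10^{-15}$--$10^{-14}\eV$ \cite{ADM,BMR}, i.e.,
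$\delta m^2\lesssim10^{-15}\eV^2$, and was considered irrelevant for solar
neutrinos. We know of no calculation beyond this estimate.

In this paper we keep exactly the fields of GPS and change the horizontal
symmetry and the scale $\Lambda$ of the scalar masses. The resulting model is
renormalizable and bimodal for an arbitrary matrix $U$, and it has none of the
three additional requirements listed after Eq.~(\ref{GPSrel}). Our main result
is the formula which replaces Eq.~(\ref{GPSrel}). If $\nu_k$ is the Dirac
state, then
\begin{equation}\label{main}
\delta m^2_k=8\epsilon^2m_k|U_{\tau k}|^2
\left|\sum_{j\ne k}m_jU_{\tau j}^2
\left(\frac{m_k^2}{m_k^2-m_j^2}-\rho\right)\right|,
\end{equation}
with
\begin{equation}\label{epsrho}
\epsilon\simeq\frac{3y_\tau^2}{32\pi^2}\,l_\Lambda\,,\qquad
\rho\simeq\frac{2}{9\,l_\Lambda}\,,\qquad
l_\Lambda=\ln\frac{\Lambda}{v}\,,
\end{equation}
where $v=246$ GeV and $y_\tau=\sqrt2\,m_\tau/v$. Each of the two terms in the
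bracket has relative corrections of order $1/l_\Lambda$. To this accuracy the
heavy sector enters only through the logarithm.

We proceed in four steps. Section~\ref{general} treats the general mass matrix
of the triplet model with singlets and explains why one is led to a bimodal
spectrum. Section~\ref{model} introduces the symmetry and discusses the scalar
sector. Eq.~(\ref{main}) is derived in Section~\ref{split} and compared with
experiment in Section~\ref{pheno}. Section~\ref{concl} contains our
conclusions.

\section{The triplet model with sterile neutrinos}
\label{general}
Consider any number $n$ of singlets without Majorana masses. In the basis
$(\nu_L,(\nu_{sR})^c)$ the mass matrix is
\begin{equation}\label{M}
\mathcal M=\begin{pmatrix}M_L&D^T\\D&0\end{pmatrix},
\end{equation}
with a symmetric $3\times3$ matrix $M_L$ and an $n\times3$ matrix $D$. GPS have
$n=1$. There are orthonormal vectors $u_i$ with
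$\mathcal Mu_i=\sigma_iu_i^*$, where the $\sigma_i\ge0$ are the $3+n$ masses.
We denote the largest mass by $\sigma_{\max}$. Let $s_i$ be the projection of
$u_i$ on the sterile subspace, so that $p_i=|s_i|^2$ is the sterile content of
the state.

We decompose $s_i=p_iu_i+w$, where $u_i^\dagger w=0$ and $|w|^2=p_i(1-p_i)$.
Since $u_i^T\mathcal Mw=\sigma_iu_i^\dagger w=0$, the zero block in
Eq.~(\ref{M}) gives
\begin{equation}
0=s_i^T\mathcal Ms_i=p_i^2\sigma_i+w^T\mathcal Mw\,.
\end{equation}
The modulus of the last term is at most $\sigma_{\max}|w|^2$. Hence
\begin{equation}\label{ineq1}
p_i\sigma_i\le(1-p_i)\,\sigma_{\max}\,.
\end{equation}
In particular, \emph{the heaviest neutrino is at least half active}. No scheme
with mostly sterile states above three light active ones can come from
Eq.~(\ref{M}), whatever the number of singlets or scalars. For $n=1$ this
obstruction is known from studies of texture zeros \cite{ghosh}.

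Now let $n=1$ and $d^2=DD^\dagger$. We have
$d^2=(\mathcal M^\dagger\mathcal M)_{ss}=\sum_i\sigma_i^2p_i\le\sigma_{\max}^2$.
For any $i$ with $p_i>0$, Eq.~(\ref{ineq1}) implies
\begin{equation}
d^2\le\sigma_i^2p_i+\sigma_{\max}^2(1-p_i)
\le\sigma_{\max}^2\,\frac{1-p_i}{p_i}\,.
\end{equation}
Thus every $p_i$ is at most $p_*=\sigma_{\max}^2/(\sigma_{\max}^2+d^2)\ge1/2$.
Let $p$ be the largest $p_i$. If $p\ge1/2$, then
$\sum_ip_i^2\le p^2+(1-p)^2$. Otherwise $\sum_ip_i^2\le p<1/2$. In both cases
the sum is at most $p_*^2+(1-p_*)^2$. If all four masses are resolved, the
averaged vacuum transition probabilities therefore obey
\begin{equation}\label{ineq2}
\sum_{\alpha=e,\mu,\tau}\overline P_{\nu_\alpha\to\nu_s}=1-\sum_ip_i^2
\ge\frac{2d^2\sigma_{\max}^2}{(\sigma_{\max}^2+d^2)^2}\,.
\end{equation}
Both inequalities are sharp. Suppose the singlet mixes with only one active
state and the heaviest neutrino belongs to this pair. Then the lighter member
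has mass $d^2/\sigma_{\max}$ and sterile content $p_*$, which gives equality in
Eqs.~(\ref{ineq1}) and (\ref{ineq2}).

By Eq.~(\ref{ineq2}), a Dirac mass comparable to $\sigma_{\max}$ causes sterile
transitions of order one, unless two masses are too close to be resolved. The
transitions are absent at all baselines if and only if the active--sterile
block $D^*M_L$ of $\mathcal M^\dagger\mathcal M$ vanishes, i.e.,
\begin{equation}\label{hidden}
M_LD^\dagger=0\,.
\end{equation}
For $D\ne0$ we choose a basis in which $D=(0,0,d)$. Then Eq.~(\ref{hidden})
says that the third row and column of $M_L$ vanish. So the bimodal spectrum is
the only one in which a coupled singlet is completely hidden. The symmetry of
GPS allows $(M_L)_{33}\ne0$, and this is what has to be changed.

\section{A horizontal symmetry to implement one Dirac neutrino}
\label{model}
As in Ref.~\cite{GPS}, the leptons are the doublets $L_a$, the charged singlets
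$\ell_{aR}$ and $\nu_{sR}$. The scalars are three doublets $\phi_{1,2,s}$ and
the triplet $\Delta$, written as a $2\times2$ matrix. We impose a global U(1)
symmetry $X$ with the charges
\begin{equation}\label{X}
\begin{array}{c|cccc}
&L_3&\phi_2&\phi_s&\nu_{sR}\\\hline
X&1&1&3&4
\end{array}
\end{equation}
All other fields, including the quarks, are neutral. We allow $X$ to be broken
by terms of dimension two only, which requires no symmetry-breaking
counterterms of higher dimension. The assignment for $L_3$ and $\phi_2$ is of
the type introduced for quarks by Branco, Grimus and Lavoura \cite{BGL}.

The Majorana mass of $\nu_{sR}$ is forbidden, and the most general leptonic
Yukawa Lagrangian is
\begin{align}
\mathcal L_Y={}&-\sum_{a=1}^3\overline\ell_{aR}
\Big(\sum_{b=1}^2c_{ab}\,\phi_1^\dagger L_b+y_a\,\phi_2^\dagger L_3\Big)
-h\,\overline\nu_{sR}\tilde\phi_s^\dagger L_3\nonumber\\
&+\frac12\sum_{a,b=1}^2f_{ab}\,L_a^TC^{-1}i\tau_2\Delta L_b+\mathrm{h.c.},
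\label{yukawa}
\end{align}
where $\tilde\phi=i\tau_2\phi^*$. The potential is
\begin{equation}\label{pot}
V=\sum_{p,q=1,2,s}\mu^2_{pq}\,\phi_p^\dagger\phi_q
+\frac{M_\Delta^2}{2}\tr(\Delta^\dagger\Delta)
+\big(t\,\phi_1^\dagger\Delta\tilde\phi_1+\mathrm{h.c.}\big)+V_4\,.
\end{equation}
Gauge invariance restricts the quartic part $V_4$ to terms of the types
$(\phi^\dagger\phi)^2$, $\phi^\dagger\phi\,\Delta^\dagger\Delta$ and
$(\Delta^\dagger\Delta)^2$. The six sums of two of the doublet charges $0,1,3$
are all different. Consequently, $V_4$ is invariant under a separate rephasing
of each multiplet. We take it to be positive definite.

We make $\mu^2_{12}$ real by a rephasing and diagonalize the mass terms of
$\phi_{1,2}$ with
\begin{equation}
H=\phi_1\cos\beta+\phi_2\sin\beta\,,\qquad
H'=-\phi_1\sin\beta+\phi_2\cos\beta\,.
\end{equation}
The first sum in Eq.~(\ref{pot}) becomes
\begin{equation}
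-\mu_H^2H^\dagger H+M'^2H'^\dagger H'+M_s^2\phi_s^\dagger\phi_s
+\big(\mu_s^2\,\phi_s^\dagger H+\mu_s'^2\,\phi_s^\dagger H'
+\mathrm{h.c.}\big)\,.
\end{equation}
Our assumptions on the sizes of the parameters are
\begin{equation}\label{oom}
M',\,M_s,\,M_\Delta\sim\Lambda\gg v\,;\qquad
\mu_H,\,|\mu_s|,\,|\mu_s'|,\,|t|\sim v\,;\qquad\tan\beta\sim1\,,
\end{equation}
with perturbative quartic couplings of order one. The smallness of $\mu_H$ is
the usual tuning of the weak scale. The other small parameters are protected by
symmetries. For $t=0$ lepton number is conserved, and for $\mu_s=\mu_s'=0$
there is a symmetry $S$ which gives $\phi_s$ and $\nu_{sR}$ a common phase.

Let us determine the vacuum. We write $\chi=(H',\phi_s,\Delta)$ and $V=Q+W$,
where $Q\ge0$ consists of the three mass terms of order $\Lambda^2$. The
remainder $W$ contains no scale but $v$ and is positive for fields much larger
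than $v$. Since $V\le0$ at the global minimum, this minimum lies in a ball with
radius of order $v$. Inside the ball the Hessian with respect to $\chi$ is
dominated by $Q$. Hence $V$ is strictly convex in $\chi$, and the minimizing
$\chi$ is uniquely fixed by $H$. It is therefore invariant under the gauge
transformations which leave $H$ invariant, so that electric charge is
conserved.

The stationarity conditions give $\chi=O(v^3/\Lambda^2)$ and leave the Standard
Model potential for $H$, up to terms of order $v^6/\Lambda^2$. Let
$\langle\phi_p^0\rangle=v_p/\sqrt2$ and $\langle\Delta_{21}\rangle=v_T$. The
leading terms containing $v_T$ are
$\frac12M_\Delta^2|v_T|^2+v_1^2\,\mathrm{Re}(tv_T)$. Up to relative corrections
of order $v^2/\Lambda^2$ we obtain
\begin{equation}\label{vevs}
v_1=v\cos\beta\,,\quad v_2=v\sin\beta\,,\quad
v_s=-\frac{\mu_s^2\,v}{M_s^2}\,,\quad v_T=-\frac{t^*v_1^2}{M_\Delta^2}\,.
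\end{equation}
These are the known suppression mechanisms for the vacuum expectation values of
a heavy doublet \cite{doublet} and a heavy triplet \cite{MS}. All physical
scalars except the Higgs boson have masses of order $\Lambda$, and there is no
physical Goldstone boson.

The tree-level neutrino mass matrix is
\begin{equation}\label{M0}
\mathcal M_0=\begin{pmatrix}
v_Tf_{11}&v_Tf_{12}&0&0\\v_Tf_{12}&v_Tf_{22}&0&0\\0&0&0&m\\0&0&m&0
\end{pmatrix},\qquad m=\frac{|hv_s|}{\sqrt2}\,,
\end{equation}
which satisfies Eq.~(\ref{hidden}). By Eqs.~(\ref{oom}) and (\ref{vevs}), both
$v_s$ and $v_T$ are of order $v^3/\Lambda^2$. Couplings $f\sim h\sim1$ thus
give Dirac and Majorana masses of the same order, and this order is $0.05\eV$
for
\begin{equation}\label{scale}
\Lambda\sim5\times10^8\ \mathrm{GeV}\,,\qquad l_\Lambda\simeq15\,.
\end{equation}
Flavour-changing amplitudes due to the new scalars are suppressed by
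$v^2/\Lambda^2\sim10^{-13}$ relative to weak amplitudes.

We diagonalize the upper block of Eq.~(\ref{M0}) by a rotation of $L_{1,2}$.
From now on the Majorana states carry the index $j$ and the Dirac state the
index $k$, with $m_k=m$. The charged lepton mass matrix
$M_\ell=(v_1c,\,v_2y)/\sqrt2$ is a general complex $3\times3$ matrix. After a
rotation of the $\ell_{aR}$ it reads
$M_\ell=\mathrm{diag}(m_e,m_\mu,m_\tau)\,U$, with column $k$ placed last.
Therefore any masses, any $U$ and any choice of $k$ can be realized, and at
tree level the oscillation probabilities are exactly those of three neutrinos.

\section{Splitting the Dirac neutrino}
\label{split}
Loops fill the zeros of Eq.~(\ref{M0}). We denote the new entries by
\begin{equation}
\mathcal M_{jk}=x_j\,,\qquad\mathcal M_{js}=z_j\,,\qquad\mathcal M_{kk}=r\,.
\end{equation}
We neglect $m_{e,\mu}^2/m_\tau^2$ and define
\begin{equation}
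\epsilon_0=\frac{y_\tau^2}{16\pi^2}\,,\qquad\xi_j=U_{\tau j}^*U_{\tau k}\,.
\end{equation}
We will show that to leading order
\begin{equation}\label{form}
x_j=b\,m_j\xi_j\,,\qquad z_j^*=b'\,m\,\xi_j\,,\qquad
r=(b^2-g)\sum_jm_j\xi_j^2\,,
\end{equation}
and determine $b$, $b'$ and $g$. The contributions come from the threshold at
$\Lambda$, from the running below it and from the weak threshold.

Consider first the threshold at $\Lambda$. The effective theory below it is the
Standard Model with the operators $LHLH$ and
$\overline\nu_{sR}\tilde H^\dagger L$. For $c=y=0$ the full Lagrangian,
\emph{including all soft terms}, has a symmetry $F$ which gives $L_3$ and
$\nu_{sR}$ a common phase. Because the $\ell_{aR}$ may be rotated freely, $c$
and $y$ enter the neutrino masses only through $c^\dagger c$, $y^\dagger y$,
\begin{equation}
(c^\dagger y)_j=\frac{y_\tau^2\,\xi_j}{\sin\beta\cos\beta}
\end{equation}
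and its conjugate. Only the last two violate $F$, by one unit each. Hence $x_j$
and $z_j$ need one such factor and $r$ needs two, to all orders in the other
couplings. Moreover, $z_j$ needs a vertex $h$. The entries $x_j$ and $r$ need
both $f$ and $t$, because a lepton number is conserved if either vanishes.

A connected diagram with $E$ external lines, $N$ loops, $n_3$ cubic and $n_4$
quartic vertices satisfies
\begin{equation}
n_3+2n_4=E-2+2N\,.
\end{equation}
For $x_j$, $z_j$ and $r$ we have $E=4,3,4$ and $n_3\ge4,3,6$, respectively.
They therefore start at one, one and two loops, and at these orders no further
vertex can occur. Covariance under rotations of $L_{1,2}$ then fixes the
structures $fc^\dagger y$, $h\,y^\dagger c$ and
$(c^\dagger y)^Tf\,c^\dagger y$. This is Eq.~(\ref{form}) with
\begin{equation}\label{threshold}
b,\,b'=O(\epsilon_0)\,,\qquad g=O(\epsilon_0^2)\,.
\end{equation}
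No large logarithms appear when the matching is done at $\Lambda$. Corrections
which conserve $F$ are absorbed in $m_j$, $m$ and $U$. The entry
$\mathcal M_{ss}$ violates $F$ and lepton number as $r$ does, and also violates
$S$ by two units. It is thus at most of order
$\epsilon_0^2\,t\mu_s^4/\Lambda^4$. This is smaller than $r$ by a factor
$v^2/\Lambda^2$, and we drop it.

For the running we use the basis of the charged lepton mass eigenstates and
define $P=\mathrm{diag}(0,0,1)$. The renormalization group equations are
\begin{align}
16\pi^2\frac{dM_L}{d\ln\mu}&=\alpha M_L-\frac32y_\tau^2\,(PM_L+M_LP)
+\frac{y_\tau^4}{8\pi^2}\,PM_LP\,,\label{rge1}\\
16\pi^2\frac{dD}{d\ln\mu}&=\alpha'D-\frac32y_\tau^2\,DP\,,\label{rge2}
\end{align}
with flavour-independent $\alpha$ and $\alpha'$. The one-loop terms are taken
from Refs.~\cite{antusch,LRS}. The last term of Eq.~(\ref{rge1}) is the
rank-increasing two-loop term of Refs.~\cite{DIS,XZ}. By the family lepton
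number symmetries of the Standard Model, each matrix element is multiplied by a
factor which depends only on its number of $\tau$ indices. The remaining
higher-order terms (see Ref.~\cite{ILZ}) hence only give small corrections to
the coefficients shown.

Apart from overall factors, which we absorb in $m_j$ and $m$, the evolution
from $\Lambda$ to $v$ is
\begin{equation}\label{evol}
M_L\to KM_LK-\eta\,PM_LP\,,\qquad D\to DK\,,\qquad K=1+\epsilon P\,,
\end{equation}
where, to leading order,
\begin{equation}\label{epseta}
\epsilon=\frac32\int_v^\Lambda\epsilon_0\,\frac{d\mu}{\mu}\,,\qquad
\eta=2\int_v^\Lambda\epsilon_0^2\,\frac{d\mu}{\mu}\,.
\end{equation}
In the neutrino basis $(U^\dagger PU)_{jk}=\xi_j$, so Eq.~(\ref{evol}) reads
\begin{gather}
x_j\to x_j+\epsilon\,m_j\xi_j\,,\qquad
z_j\to z_j+\epsilon\,m\,\xi_j^*\,,\nonumber\\
r\to r+2\epsilon\sum_jx_j\xi_j+(\epsilon^2-\eta)\sum_jm_j\xi_j^2\,.
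\end{gather}
This preserves Eq.~(\ref{form}), with $b\to b+\epsilon$, $b'\to b'+\epsilon$
and $g\to g+\eta$. Note that $g$ receives no term of order
$\epsilon\,\epsilon_0$, which would have competed with $\eta$.

By the same family symmetries the weak threshold also has the form
(\ref{evol}), with separate coefficients of order $\epsilon_0$ in place of
$\epsilon$ for $M_L$ and $D$. A term $PM_LP$ requires an internal $\tau$ on
both sides of the lepton number violating vertex. Each incoming neutrino must
then emit a boson of charge $+1$. These two bosons cannot be the ends of a
single propagator, so two loops are needed. The weak threshold therefore gives
shifts of the sizes (\ref{threshold}). Altogether we have Eq.~(\ref{form}) with
\begin{equation}\label{coeff}
b=\epsilon+O(\epsilon_0)\,,\qquad b'=\epsilon+O(\epsilon_0)\,,\qquad
g=\eta+O(\epsilon_0^2)\,.
\end{equation}

It remains to solve $\mathcal Mu=\sigma u^*$ for $\sigma$ close to $m$. Here
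$u_j$, $u_k$ and $u_s$ denote the components of $u$. Row $j$ reads
$m_ju_j+q_j=\sigma u_j^*$ with $q_j=x_ju_k+z_ju_s$. Together with its complex
conjugate it gives
\begin{equation}\label{uj}
u_j=\frac{m_jq_j+\sigma q_j^*}{\sigma^2-m_j^2}=O(\epsilon)\,.
\end{equation}
The other two rows are
\begin{equation}\label{rows}
ru_k+mu_s+\sum_jx_ju_j=\sigma u_k^*\,,\qquad
mu_k+\sum_jz_ju_j=\sigma u_s^*\,.
\end{equation}
They show that $\sigma=m+O(\epsilon^2)$ and $u_s=u_k^*+O(\epsilon^2)$, so the
active--sterile mixing within the pair is maximal. We add the first equation
to the complex conjugate of the second and insert Eq.~(\ref{uj}). To second
order in $\epsilon$ this yields
\begin{equation}\label{secular}
2(\sigma-m)\,u_k^*=A\,u_k^*+B\,u_k
\end{equation}
with
\begin{align}
A&=\sum_j\frac{m\,(|x_j|^2+|z_j|^2)+2m_j\,\mathrm{Re}(x_jz_j)}{m^2-m_j^2}\,,\\
B&=r+\sum_j\frac{m_jx_j^2+2m\,x_jz_j^*+m_jz_j^{*2}}{m^2-m_j^2}\,.
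\end{align}
Since $A$ is real, the two solutions are $2(\sigma-m)=A\pm|B|$, and
$\delta m^2_k=2m|B|$. With Eq.~(\ref{form}) we find
\begin{equation}\label{B}
B=\sum_jm_j\xi_j^2\left[(b+b')^2\frac{m^2}{m^2-m_j^2}-g\right].
\end{equation}
Inserting Eq.~(\ref{coeff}) gives Eq.~(\ref{main}) with
$\rho=\eta/4\epsilon^2$. Eq.~(\ref{epsrho}) follows because $y_\tau$ varies by
only a few per cent between $v$ and $\Lambda$.

The expansion parameter of the diagonalization is
$\epsilon\,\sigma_{\max}^2/|m^2-m_j^2|$, which is at most $2\times10^{-3}$ for
masses below $0.1\eV$. It also controls the effect of the $O(\epsilon)$ changes
of the Majorana block, so that low-energy values of $m_j$ and $U$ may be used.
Sterile transition probabilities at terrestrial baselines are of the order of
its square.

Eq.~(\ref{B}) passes two checks. A unitary rotation between $\nu_j$ and $\nu_k$
has $b'=-b$ and $g=0$ and produces no splitting, as it must. For $m\to0$, $B$
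reduces to $-\eta\sum_jm_j\xi_j^2$, the known two-loop mass of an initially
massless neutrino \cite{DIS,XZ}. Note also that the heavy sector was used only
to establish Eqs.~(\ref{form}) and (\ref{threshold}) at $\Lambda$. The result
holds in every bimodal model with this boundary condition and the same
effective theory below $\Lambda$.

\section{The third mass-squared difference}
\label{pheno}
We use $y_\tau=0.010$ and $l_\Lambda=15$, which give
$8\epsilon^2=1.62\times10^{-9}$ and $\rho=0.015$. The oscillation parameters
are those of NuFit 7.0 \cite{nufit}, in the variant ``with ATM-IC23''. With
$\omega_i=|U_{\tau i}|^2$, the best fits for normal (NO) and inverted (IO)
ordering correspond to
\begin{equation}
\begin{array}{c|ccccc}
&\Delta m^2_{21}/\mathrm{eV}^2&\Delta m^2_{31}/\mathrm{eV}^2
&\omega_1&\omega_2&\omega_3\\\hline
\mathrm{NO}&7.45\times10^{-5}&+2.514\times10^{-3}&0.215&0.276&0.508\\
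\mathrm{IO}&7.44\times10^{-5}&-2.452\times10^{-3}&0.155&0.408&0.437
\end{array}
\end{equation}
If the lightest neutrino is massless, the sum in Eq.~(\ref{main}) has a single
term and the Majorana phase drops out:
\begin{equation}\label{table}
\begin{array}{c|cccc}
&\mathrm{NO},\,k=3&\mathrm{NO},\,k=2&\mathrm{IO},\,k=1&\mathrm{IO},\,k=2\\\hline
\delta m^2_k/\mathrm{eV}^2&1.0\times10^{-13}&4.5\times10^{-15}
&8.4\times10^{-12}&8.7\times10^{-12}
\end{array}
\end{equation}
The estimates of Refs.~\cite{ADM,BMR} contain neither the factor $l_\Lambda^2$
nor the factor $m_k^2/(m_k^2-m_j^2)$, whose modulus is about 33 in the last two
cases. All splittings quoted in this section are subject to the relative
corrections of order $1/l_\Lambda$ in Eq.~(\ref{coeff}), which depend on the
unknown heavy spectrum.

The case NO with $k=3$ has the shape of the GPS spectrum, with two light states
below a maximally mixed active--sterile pair. Here the two terms of the sum can
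never cancel. In the standard parametrization of $U$,
\begin{equation}
\omega_2-\omega_1=\cos2\theta_{12}\,(s_{23}^2-c_{23}^2s_{13}^2)
+\sin2\theta_{12}\sin2\theta_{23}\,s_{13}\cos\delta\,.
\end{equation}
The $3\sigma$ ranges give $s_{12}^2\le0.3212$, $s_{13}^2\le0.0240$ and
$0.441\le s_{23}^2\le0.581$. The first term is then at least $0.1529$ and the
modulus of the second at most $0.1447$. Thus $\omega_2-\omega_1>0.008$ for
every $\delta$.

Let $G_j$ denote the bracket in Eq.~(\ref{main}). We have $G_2>G_1\ge1-\rho$,
so the modulus of the sum is at least $(1-\rho)(m_2\omega_2-m_1\omega_1)$. With
the identity
\begin{equation}
(m_2\omega_2-m_1\omega_1)^2=\Delta m^2_{21}\,(\omega_2^2-\omega_1^2)
+(m_2\omega_1-m_1\omega_2)^2
\end{equation}
and $m_3^2\ge\Delta m^2_{31}$ we arrive at
\begin{equation}\label{lower}
\delta m^2_3\ge8\epsilon^2(1-\rho)\,\omega_3\sqrt{\omega_2^2-\omega_1^2}\;
\sqrt{\Delta m^2_{21}\,\Delta m^2_{31}}\,.
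\end{equation}
This holds \emph{for every value of $m_1$ and of the Majorana phase}. The
geometric mean of Eq.~(\ref{GPSrel}) has reappeared, now as a bound with a
calculated coefficient. The right-hand side is $6\times10^{-14}\eV^2$ at the
best fit. Throughout the $3\sigma$ ranges $\omega_3\sqrt{1-\omega_3}>0.31$ and
the last square root exceeds $4.2\times10^{-4}\eV^2$, so the bound stays above
$1.8\times10^{-14}\eV^2$.

An upper bound follows by adding the two terms in phase. At the best fit we
obtain
\begin{equation}\label{window}
6\times10^{-14}\eV^2\lesssim\delta m^2_3\lesssim2.6\times10^{-13}\eV^2
\qquad\mbox{for}\quad m_1\le0.01\eV\,.
\end{equation}
The state $\nu_3$ becomes sterile with probability
$\sin^2(\delta m^2_3L/4E)$, where
\begin{equation}
\frac{\delta m^2_3L}{4E}=3.9\;\frac{\delta m^2_3}{10^{-13}\eV^2}\;
\frac{L}{\mathrm{kpc}}\;\frac{\mathrm{TeV}}{E}\,.
\end{equation}
These oscillations occur on Galactic distances. The interval (\ref{window})
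lies inside the range $10^{-13.6}$--$10^{-12.3}\eV^2$ to which IceCube and
KM3NeT are projected to be sensitive \cite{galactic}. That forecast was not
made for our model, in which only one pair oscillates, so the attainable
significance needs a separate study. For extragalactic sources the oscillations
average out and half of the $\nu_3$ flux disappears. The resulting flavour
ratios are given in Ref.~\cite{BMR}.

For IO with $k=1$ there is again a bound independent of the absolute mass scale
and the Majorana phase. In this case $|G_2|\ge m_1^2/\Delta m^2_{21}$ and
$0<G_3\le m_1^2/\Delta m^2_{13}$. Using $m_2>m_1>m_3$ and
$m_1^2\ge\Delta m^2_{13}$ we find
\begin{equation}\label{lowerIO}
\delta m^2_1\ge8\epsilon^2\,\omega_1\,\Delta m^2_{13}
\left(\omega_2\frac{\Delta m^2_{13}}{\Delta m^2_{21}}-\omega_3\right)
\simeq8\times10^{-12}\eV^2\left(\frac{l_\Lambda}{15}\right)^2,
\end{equation}
where the number refers to the best fit. Solar data require
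$\delta m^2_1<1.5\times10^{-12}\eV^2$ at $2\sigma$ \cite{AF}, and a recast of
XENONnT data reaches $5.9\times10^{-13}\eV^2$ \cite{leone}. This case is
therefore excluded at the scale (\ref{scale}). Already the weaker limit demands
$l_\Lambda\lesssim6.5$, i.e., $\Lambda$ below a few hundred TeV.

The case IO with $k=2$ is the one emphasized in Ref.~\cite{ADM}. Its splitting
in Eq.~(\ref{table}) is below the limit $2\times10^{-11}\eV^2$ of
Ref.~\cite{AF}, but inside the interval $(0.6$--$1.3)\times10^{-11}\eV^2$ which
the same paper excludes by the seasonal variation of the $^7$Be flux. Solar
data thus test this case too, although our accuracy does not suffice to exclude
it. For the remaining cases we have no lower bound. For NO with $k=2$ the two
terms can cancel, and the splitting of a lightest Dirac state vanishes with its
mass.

Finally we comment on cosmology. The singlet interacts only through the heavy
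scalars and an effective Yukawa coupling of order $m/v$, so it decouples far
above the weak scale. Its contribution to the effective number of neutrinos is
then at most $(10.75/106.75)^{4/3}\simeq0.05$. Oscillations do not repopulate
it, since for $\delta m^2\lesssim10^{-11}\eV^2$ their phase at neutrino
decoupling is below $10^{-2}$.

\section{Conclusions}
\label{concl}
We have shown that the fields of the GPS model suffice for a 4-neutrino model
which agrees with the established oscillation data. The inequalities
(\ref{ineq1}) and (\ref{ineq2}) lead to a spectrum with one nearly Dirac
neutrino, and a single softly broken U(1) symmetry produces this spectrum for
any mixing matrix. The Dirac and Majorana masses are both of order
$v^3/\Lambda^2$, so no tiny neutrino Yukawa couplings are needed.

The symmetry makes the third mass-squared difference calculable, and
Eq.~(\ref{main}) takes the place of the order of magnitude statements of
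Refs.~\cite{GPS,ADM,BMR}. For normal ordering with a Dirac $\nu_3$ the
splitting obeys the lower bound (\ref{lower}) and lies in the range probed by
Galactic neutrinos. For inverted ordering it is large enough to be tested by
existing solar data, which exclude a Dirac $\nu_1$ at the scale (\ref{scale}).

The model has limitations. It does not explain the LSND result. It accommodates
the mixing angles without predicting them, and it does not determine which
state is the Dirac neutrino. The weak scale has to be tuned, and the choice
$|t|\sim|\mu_s|\sim v$ is stable but unexplained, although a different choice
affects Eq.~(\ref{main}) only through $l_\Lambda$. We have not computed the
non-logarithmic threshold terms. Lastly, the prediction assumes that physics
above $\Lambda$, including gravity, adds no further violation of the horizontal
symmetry.

\end{document}
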